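\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\se}{\mathsf e}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sd}{\mathsf d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An energy proof of the stability of hydraulic shock profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Yang and Zumbrun that hydraulic shock profiles of the
inviscid Saint-Venant equations containing a subshock are nonlinearly stable under $L^1\cap H^s$
perturbations, with sharp decay rates and convergence of the phase. All estimates come from one explicit
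multiplier identity for a scalar damped wave equation. The proof uses no spectral theory and no
Green function. It removes the Evans--Lopatinsky hypothesis and slightly improves the rate for the phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
In this paper we show that the nonlinear stability of discontinuous hydraulic shocks of any amplitude,
including the sharp rates of decay, can be proved by integration by parts.

The inviscid Saint-Venant equations for shallow water on an incline are
\begin{equation}\label{sv}
h_t+q_x=0,\qquad q_t+\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)_x=h-\frac{|q|q}{h^2}.
\end{equation}
Here $h$ is the depth, $q$ the discharge, and $F$ the Froude number. A \emph{hydraulic shock profile} is a
piecewise smooth traveling wave $\overline W(x-ct)$, $\overline W=(H,Q)$, whose jumps are Lax shocks and
which joins an equilibrium $(H_L,H_L^{3/2})$ at $-\infty$ to an equilibrium $(H_R,H_R^{3/2})$ at $+\infty$.
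In the range
\begin{equation}\label{range}
0<F<2,\qquad 0<H_R<H_L\,\frac{2F^2}{1+2F+\sqrt{1+4F}},
\end{equation}
the profile has exactly one jump, the \emph{subshock}, which we place at the origin
(Section \ref{s:profiles}). Yang and Zumbrun \cite[Thm.~1.2]{YZ} proved nonlinear stability of these
waves under a spectral hypothesis, the Evans--Lopatinsky condition. They checked the hypothesis
numerically, and it was then established analytically in \cite{SYZ}.

\subsection{Main result}
Sobolev norms are always taken on the two sides of the shock separately. As in \cite{YZ}, where the
$H^s$ bounds come from differentiating the equations $s$ times, the index $s$ is an integer.

\begin{theorem}\label{main}
Let $\overline W$ be a hydraulic shock profile in the range \eqref{range}, and let $s\ge2$. There are
$\eps_0,C>0$ with the following property. If $v_0=(v_{0,1},v_{0,2})$ is supported away from the subshock
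and $\eps:=|v_0|_{L^1\cap H^s}\le\eps_0$, then \eqref{sv} has a global solution $\tilde W$ with data
$\overline W+v_0$ and a single shock, located at $ct-\eta(t)$. Setting
\[
K(t):=\eps(1+t)^{-1/4}+|v_0|_{L^1(|x|\ge t/C)},\qquad
\eta_\infty:=-\frac1{H_L-H_R}\int_\R v_{0,1}\,dx,
\]
we have, for $t\ge0$ and $2\le p\le\infty$,
\begin{equation}\label{mainests}
\begin{aligned}
|\tilde W(\cdot,t)-\overline W(\cdot-ct+\eta(t))|_{H^s}&\le CK(t)(1+t)^{-1/4},\\
|\tilde W(\cdot,t)-\overline W(\cdot-ct+\eta(t))|_{L^p}&\le CK(t)(1+t)^{-\frac12(1-\frac1p)},\\
|\dot\eta(t)|&\le CK(t)(1+t)^{-1/2},\\
|\eta(t)|&\le C\eps,\\
|\eta(t)-\eta_\infty|&\le CK(t).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Since $K(t)\le2\eps$ and $K(t)\to0$, this contains all the conclusions of \cite[Thm.~1.2]{YZ}. No spectral
hypothesis is made. In the last estimate, the exponent $-1/4+\upsilon$, $\upsilon>0$, of \cite{YZ} is
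replaced by $-1/4$.
\end{remark}

\subsection{Discussion and open problems}
The proof in \cite{YZ} follows the program of Mascia and Zumbrun \cite{MZ}. It constructs interior and
boundary resolvent kernels, expands them at high and low frequencies, and derives pointwise Green function
bounds by saddle-point estimates. The nonlinear argument then requires a damping estimate, Strichartz-type
bounds, and an approximate characteristic estimate. B\"arlin \cite{B} has since simplified the damping
estimate. The theorems of \cite{FR,FRYZ} give exponential stability when there is a spectral gap, which for
hydraulic shocks requires exponentially localized data. We know of no earlier proof for $L^1$ data that
avoids Green function bounds.

Our argument has three steps. First, the perturbation $z$ of the mass flux $ch-q$ solves a scalar damped
wave equation, for which we write down a \emph{bounded} multiplier with positive energy, dissipation, and
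boundary terms (Section \ref{s:linear}). Second, we apply the multiplier to $z$ and its time derivatives,
which control the whole perturbation (Section \ref{s:energy}). Third, we apply it to the antiderivative of
the height perturbation (Section \ref{s:nonlinear}). For $L^1$ data this antiderivative need not lie in $L^2$,
but to reach time $T$ it is enough to subtract from it a mollification of its initial tail at scale $\sqrt T$.
The only result we quote is classical short-time existence for shock fronts.

Several ingredients are borrowed. The reduction to a second-order equation for $q-ch$ is used at the
spectral level in \cite{SYZ}, and Lemma \ref{Plem} is a quantitative form of the key sign condition found
there. Energy estimates for antiderivatives are classical \cite{G,KM,L}. Our weight $w$ modifies that of
Matsumura and Nishihara \cite{MN}, and ahead of the shock we use Whitham's factorization \cite{W}.
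As in \cite{YZ}, boundary terms are made dissipative by giving incoming waves a large weight. The moving
exponential weight of Section \ref{s:nonlinear} is in the tradition of \cite{Sa,KM}, and plays the role of
the separation of tail from center in \cite{YZ}. Splitting at the diffusive scale goes back to Nash
\cite{N}. Selecting a good intermediate time from an integrated bound is also standard; see \cite{CW} for a
recent use in the decay of perturbations of viscous shocks. The final continuous induction is organized as
in \cite{MZ,YZ}.

The multiplier depends on the structure of \eqref{sv}, whereas the method of \cite{YZ} is designed to apply
to general relaxation systems and gives pointwise information on the linearized flow. It would be
interesting to know which other $2\times2$ systems admit such a multiplier at large amplitude.

Below, $C$ and $\theta$ denote large and small positive constants depending only on $\overline W$ and $s$.

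\section{Profiles and perturbation equations}\label{s:profiles}
Rescaling $(h,q,x,t)$ by $(H_L,H_L^{3/2},H_L,H_L^{1/2})$, we may assume $H_L=1$ and $H_R=r^2$, $0<r<1$.
Then \eqref{range} reads $r(1+r)<F<2$. We pass to the frame moving with speed $c$ and use the unknown
$u=(h,j)$, where $j:=ch-q$. For $q>0$, \eqref{sv} becomes
\begin{equation}\label{sys}
h_t=j_x,\quad j_t-\Pi(u)_x+G(u)=0,\qquad
\Pi:=\frac{j^2}h+\frac{h^2}{2F^2},\quad G:=h-\Big(c-\frac jh\Big)^2 .
\end{equation}
At a shock $x=\xi(t)=-\eta(t)$ we denote one-sided traces by $f^\pm$, and we write $[f]:=f^+-f^-$ and
$|f^\pm|:=|f^+|+|f^-|$. The Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
\dot\xi=-[j]/[h],\qquad [\Pi]=[j]^2/[h].
\end{equation}

\subsection{The profile}
We briefly rederive the description given in \cite[\S2]{YZ}. Along the profile, $j$ is a constant $q_0$,
and the end states give $q_0=r^2/(1+r)$ and $c=1+q_0$. Write $\bar u=(H,q_0)$ and $G(H)=G(\bar u)$, and
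define the following functions of $H$:
\begin{equation}\label{coeffs}
\begin{gathered}
m:=q_0/H,\qquad a:=\sqrt H/F,\qquad U:=c-m,\\
(k,2m):=\Pi_u(\bar u)=(a^2-m^2,\,2m),\qquad (b,d):=G_u(\bar u)=(1-2Um/H,\,2U/H).
\end{gathered}
\end{equation}
The characteristic speeds are $-m\pm a$, and the profile equation is
\begin{equation}\label{ode}
kH'=G(H)=H-U^2=(H-1)g(H),\qquad g(H):=\frac{H-r^2}{H^2}\Big(H-\frac{r^2}{(1+r)^2}\Big).
\end{equation}
Thus $G<0$ on $(H_R,1)$, and $b(H_R)<0<b(1)$. The condition $r(1+r)<F$ says that $k(H_R)<0$. Since
$\Pi(\cdot,q_0)$ is strictly convex with derivative $k$, it takes its value at $H_R$ at exactly one other
point $H_*$. Moreover, $H_*>H_R$, $k>0$ on $[H_*,\infty)$, and
\begin{equation}\label{Hstar}
H\ge H_*\quad\Longleftrightarrow\quad 2F^2q_0^2\le HH_R(H+H_R).
\end{equation}
In particular $H_*<1$, because $2F^2r^2<8r^2\le(1+r)^2(1+r^2)$.

A stationary Lax shock has $k>0$ on its left and $k<0$ on its right, and $H_R$ is a repelling rest point
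of \eqref{ode}. Following the profile leftward from $+\infty$, we conclude that $H\equiv H_R$ for $x>0$,
and that for $x<0$ it is the decreasing solution of \eqref{ode} with $H(-\infty)=1$ and $H(0^-)=H_*$.
On this branch $|H'|$ is comparable to $1-H$, decays exponentially, and bounds every higher derivative of
$H$ up to a constant. Also $Q=cH-q_0\ge r^3$, so \eqref{sys} is valid near the profile.

\subsection{The wave equation for the mass flux}
We leave the shock free to move. Continue the left branch of $H$ by \eqref{ode} slightly past $x=0$.
For $|\xi|$ small, $H$ at the point $(x,t)$ will mean this branch if $x<\xi(t)$, and $H_R$ if $x>\xi(t)$.
Then $\bar u$ is a stationary solution of \eqref{sys} on each side of the shock. The translated profile is
always written $H(x-\xi)$. Integrals and norms in $x$ are over $\R\setminus\{\xi(t)\}$, and
$\nabla:=(\partial_x,\partial_t)$.

Let $z:=j-q_0$, so that $u_t=\nabla z$. Differentiating the second equation of \eqref{sys} in $t$ gives
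\begin{equation}\label{wave}
\tilde Lz=0,\qquad \tilde Ly:=y_{tt}-(\Pi_u(u)\nabla y)_x+G_u(u)\nabla y .
\end{equation}
When $u=\bar u$, the operator $\tilde L$ reduces to
\[
Ly:=y_{tt}-(ky_x+2my_t)_x+by_x+dy_t .
\]
Since $\Pi_h\ne0$ near the profile, \eqref{sys} can also be solved for $u_x$:
\begin{equation}\label{sideways}
h_x=\big(G(u)+j_t-\Pi_j(u)h_t\big)/\Pi_h(u),\qquad j_x=h_t .
\end{equation}

To find the boundary condition for $z$, we differentiate the second relation of \eqref{RH} along the shock and
use $\Pi_x=z_t+G$. This gives
\[
[\Pi_u(u)\nabla z]+\dot\xi\,[G(u)]=-\dot\xi\,[3z_t+3\dot\xi z_x+\dot\xi^2h_x].
\]
Substituting $\dot\xi=-[z]/[h]$ and \eqref{sideways}, and writing $Z_0:=(z,\nabla z)$, we obtain
\begin{equation}\label{bc}
Bz=\Lambda(u^-,u^+)\cdot(Z_0^-,Z_0^+),\qquad
By:=[ky_x+2my_t+\gamma y],\qquad \gamma:=\frac{-G(H_*)}{H_*-H_R}>0 .
\end{equation}
In $B$, the coefficients $k,m$ are frozen at $H_*$ on the left and at $H_R$ on the right. The function
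$\Lambda$ is smooth and vanishes at $(\bar u(0^-),\bar u(0^+))$.

\section{The linear multiplier identity}\label{s:linear}
We first record the one inequality about the profile on which the construction rests. Set
\[
P:=\frac UH\Big(2-\frac{mU}{a^2}\Big),\qquad
b_L:=b(1)=g(1)=1-2q_0=\frac{(1-r)(1+2r)}{1+r},\qquad \sigma:=\frac{Fb_L}2 .
\]

\begin{lemma}\label{Plem}
We have $P>\sigma$ on $[H_*,1]$, and $4\sigma a^2(P-\sigma)>b_L^2$ at $H=1$.
\end{lemma}

\begin{proof}
Let $\rho=H_R/H$. By \eqref{Hstar}, $m/a^2=F^2q_0/H^2\le\frac12(1+r)(1+\rho)$. Also
$(1+r)U=1+r+r^2-\rho>0$. Hence
\[
mU/a^2\le\tfrac12(1+\rho)(1+r+r^2-\rho)\le\tfrac18(2+r+r^2)^2 .
\]
From $G\le0$ we get $U\ge\sqrt H\ge H$. Therefore
\[
P\ge2-\tfrac18(2+r+r^2)^2=\tfrac18(1-r)(2+r)(6+r+r^2)>\tfrac32(1-r)>b_L>\sigma .
\]
At $H=1$ we have $a=1/F$ and $P=2-F^2q_0$, so
$4\sigma a^2(P-\sigma)-b_L^2=2b_L(2-F)(1+Fq_0)/F>0$.
\end{proof}

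\begin{proposition}\label{mult}
There are a constant $\kappa>0$, a linear form $My$ in $Y=(y,\nabla y)$, and quadratic forms
$\se,\sJ,\sd$ in $Y$, whose coefficients are smooth functions of $H$ on each side of the shock, such that
\begin{equation}\label{identity}
My\,Ly=\se_t+\sJ_x+\sd .
\end{equation}
For $|\xi|$ small, they satisfy
\begin{gather}
\se\ge\theta|Y|^2,\qquad \sd\ge\theta\big(|\nabla y|^2+|H'|y^2\big),\label{pos}\\
\mp\sJ\ge\theta|Y|^2-C|\nabla y|^2\quad\text{for }x\gtrless\xi,\label{flux}\\
-[\sJ]\ge2\kappa(yy_t)^-+\theta|Y^\pm|^2-C|By|^2 .\label{bdry}
\end{gather}
\end{proposition}

\begin{proof}
The inequalities persist under small changes of the coefficients, so we may take $\xi=0$.

\smallskip
({\it Behind the shock.}) For a weight $w(x)>0$, set
\[
My:=w(y_t+\sigma y),\qquad \beta:=b+kw'/w,\qquad \Delta:=d-m'+mw'/w,
\]
where primes denote $x$-derivatives. Write $Ly=(y_t-my_x)_t-(ky_x+my_t)_x+by_x+(d-m')y_t$.
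The product rule gives \eqref{identity} with
\begin{align*}
\se&=\tfrac12w\big(y_t^2+ky_x^2+2\sigma y(y_t-my_x)+\sigma\Delta y^2\big),\\
\sJ&=-w(y_t+\sigma y)(ky_x+my_t)+\tfrac12\sigma w\beta y^2,\\
\sd&=w\big((\Delta-\sigma)y_t^2+(\beta+2\sigma m)y_ty_x+\sigma ky_x^2\big)-\tfrac12\sigma(w\beta)'y^2 .
\end{align*}
By \eqref{ode}, $km'=-m(1-U^2/H)$. With \eqref{coeffs} this yields $kd-km'-mb=a^2P$, that is,
$k\Delta=a^2P+m\beta$. Since $k+m^2=a^2$, it follows that
\begin{gather*}
2\se/w=(y_t+\sigma y)^2+k(y_x-\sigma my/k)^2+(\sigma/k)\big(a^2(P-\sigma)+m\beta\big)y^2,\\
4\sigma k(\Delta-\sigma)-(\beta+2\sigma m)^2=4\sigma a^2(P-\sigma)-\beta^2 .
\end{gather*}
Thus \eqref{pos} and \eqref{flux} hold if $w$ is a smooth positive function of $H\in[H_*,1]$ with
\begin{equation}\label{wcond}
\beta>0,\qquad (w\beta)'\le-\theta|H'|,\qquad \beta^2<4\sigma a^2(P-\sigma).
\end{equation}
For $\delta>0$ we take
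\[
w:=\frac1{g(H)(1-H+\delta)},\qquad\text{so that by \eqref{ode}}\qquad
\beta=\frac{\delta g(H)}{1-H+\delta},\qquad w\beta=\frac\delta{(1-H+\delta)^2}.
\]
The first two conditions of \eqref{wcond} are clear, since $H'<0$. Because $\beta\le g$ and $g(1)=b_L$,
Lemma \ref{Plem} gives the third on a neighborhood of $H=1$ that does not depend on $\delta$. Outside this
neighborhood, $\beta\to0$ uniformly as $\delta\to0$, while $P>\sigma$. So \eqref{wcond} holds for a
small $\delta$, which we fix.

\smallskip
({\it Ahead of the shock.}) Here the coefficients are constant, and
\[
L=(D_1+d_2)(D_2+d_1)-d_1d_2,\qquad D_{1,2}:=\partial_t-(m\pm a)\partial_x,\qquad
d_{1,2}:=\frac{2\mp F}{2r}>0 .
\]
Set $p_1:=y+D_2y/d_1$ and $p_2:=y+D_1y/d_2$. Then $Ly=d_iD_ip_i+d_1d_2(p_i-y)$ for $i=1,2$.
Multiplying by $p_i$ and summing, we find
\[
(p_1+p_2)Ly=\sum_{i=1,2}\Big(\tfrac12d_iD_i(p_i^2+y^2)+d_1d_2(p_i-y)^2\Big).
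\]
Since $k<0$, both numbers $m\pm a$ are positive. Taking $My:=N(p_1+p_2)$ with $N\ge1$, we obtain
\eqref{identity}, \eqref{pos}, and $-\sJ\ge\theta N|Y|^2$, with $\theta$ independent of $N$.

\smallskip
({\it At the shock.}) Let $p_0:=(ky_x+2my_t+\gamma y)^-$, so that $|p_0|\le|By|+C|Y^+|$. At $x=0^-$ we have
$|y_x|\le C(|y|+|y_t|+|p_0|)$, and $m,\gamma,\sigma>0$. Hence
\[
\sJ^-\ge w(y_t+\sigma y)(my_t+\gamma y-p_0)\ge w(\gamma+\sigma m)yy_t+\theta|Y^-|^2-Cp_0^2 .
\]
For $N$ large, this gives \eqref{bdry} with $2\kappa=w(\gamma+\sigma m)|_{H=H_*}$.
\end{proof}

\section{Short-time existence and nonlinear energy estimates}\label{s:energy}
From now on we measure the perturbation by
\[
v=(v_1,z):=u-(H(x-\xi),q_0).
\]
It differs from the perturbation in \eqref{mainests} only by a translation and a constant invertible matrix.
Until the last paragraph of Section \ref{s:nonlinear}, we assume that $v_0\in C_c^\infty(\R\setminus\{0\})$.

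We need the classical local theory of shock fronts only for such data, which are compatible to all orders.
Its hypothesis is that the subshock be a Lax shock whose jump is independent of the eigenvector of the one
characteristic leaving it. This holds here, since the two vectors are $([H],0)$ and $(1,m+a)$.

\begin{proposition}[\cite{LY,Ma}, {\cite[\S4.1]{Me}}]\label{local}
If $v_0\in C_c^\infty(\R\setminus\{0\})$ is small in $L^\infty$, then \eqref{sys}--\eqref{RH} has a solution
with the corresponding data on a maximal interval $[0,T_*)$, $T_*>0$. It has a single Lax shock, along a
smooth curve $x=\xi(t)$ with $\xi(0)=0$, and it is smooth up to this curve on either side. If
$|v|_{W^{1,\infty}}$ stays sufficiently small on $[0,T_*)$, then $T_*=\infty$.
\end{proposition}

By finite propagation speed, $u=\bar u$ for large $|x|$, so all integrations by parts below are justified.
For $0\le i\le s-1$, let
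\[
z_i:=\partial_t^iz,\qquad Z_i:=(z_i,\nabla z_i),\qquad
\phi(x,t):=\int_{\pm\infty}^xv_1(x',t)\,dx'\quad\text{for }x\gtrless\xi(t).
\]
Define the continuous nondecreasing function
\begin{equation}\label{zeta}
\begin{aligned}
\zeta(T):=\sup_{0\le t\le T}\big(|\xi(t)|+\mathcal N(t)\big),\qquad
\mathcal N(t):={}&|\phi|_{L^\infty}+(1+t)^{1/4}\Big(|v|_{H^s}+\sum_{i<s}|Z_i|_{L^2}\Big)\\
&+(1+t)^{1/2}|v|_{W^{1,\infty}}+(1+t)^{3/4}|Z_1|_{L^2}.
\end{aligned}
\end{equation}
We fix $T<T_*$, assume that $\eps$ and $\zeta:=\zeta(T)$ are sufficiently small, and work on $0\le t\le T$.

\subsection{Preliminaries}
The difference $(u-\bar u)-v$ and its $x$-derivatives are $O(|\xi||H'|)$. Equation \eqref{sys} converts
$t$-derivatives of $u-\bar u$ into $x$-derivatives. With Sobolev embedding, this gives $\zeta(0)\le C\eps$ and
\begin{equation}\label{small}
\begin{gathered}
|\nabla^n(u-\bar u)|\le C\zeta\quad(n\le s-1),\qquad |Z_0|+|\dot\xi|\le C|v|_{W^{1,\infty}}\le C\zeta(1+t)^{-1/2},\\
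|u-\bar u|+|\nabla(u-\bar u)|\le C\zeta\varrho,\qquad \varrho:=(1+t)^{-1/2}+|H'|.
\end{gathered}
\end{equation}
Conversely, differentiating \eqref{sideways} at least once in $t$ expresses any derivative of $u_t$ of order
$n\le s-1$ that involves $\partial_x$ as a combination of derivatives of $u_t$ of order at most $n$ with
fewer $\partial_x$. The coefficients involve at most $n$ derivatives of $u$, so they are bounded. By induction,
\begin{equation}\label{normal}
|\nabla^{n+1}z|=|\nabla^nu_t|\le C\sum_{i\le n}|\nabla z_i|,\qquad n\le s-1 .
\end{equation}

\begin{lemma}\label{comm}
For $0\le i\le s-1$,
\begin{equation}\label{commi}
|\tilde Lz_i|\le C\zeta\sum_{l\le i}|\nabla z_l|,\qquad |Bz_i|\le C\zeta\sum_{l\le i}|Z_l^\pm| .
\end{equation}
Moreover, $|\dot\xi|+|\ddot\xi|\le C|Z_0^\pm|$, and
\begin{equation}\label{comm1}
|\tilde Lz_1|\le C|\nabla z|\big(|\nabla z|+|\nabla z_1|\big),\qquad
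|Bz_1|\le C\zeta|Z_1^\pm|+C|Z_0^\pm|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\partial_t^i$ to \eqref{wave}. Each term of $\tilde Lz_i$ is a smooth function of $u$ times a product of
derivatives of $u$ of total order at most $i+2\le s+1$, and at least two of these factors are derivatives of
$u_t$ (of order $\ge0$). We bound the highest such factor by \eqref{normal}. The other factors have order at
most $s-1$. By \eqref{small} they are bounded, and one of them is $O(\zeta)$. For $i=1$ we have explicitly
$\tilde Lz_1=(\Pi_{uu}(u_t,u_t))_x-G_{uu}(u_t,u_t)$. This proves the interior bounds.

Let $D_\xi=\partial_t+\dot\xi\partial_x$ be the derivative along the shock. Both $\dot\xi$ and $\Lambda$ are
smooth functions of $u^\pm$ that vanish when $v^\pm=0$, and $D_\xi u=\nabla z+\dot\xi u_x$. By \eqref{small} and
induction, their derivatives of orders $0,\dots,s-1$ are therefore $O(\zeta)$. Their first derivatives are
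also $O(|Z_0^\pm|)$, as is $\dot\xi$ itself. By \eqref{normal},
$D_\xi^iZ_0=Z_i+O(\zeta\sum_{l\le i}|Z_l|)$ and $D_\xi Z_0=Z_1+O(|\dot\xi|(|Z_0|+|Z_1|))$.
Applying $D_\xi^i$ to \eqref{bc} now gives the boundary bounds.
\end{proof}

For a function $y$, with $Y=(y,\nabla y)$, define the dissipation
\[
\cD[y]:=|\nabla y|_{L^2}^2+\int|H'|y^2\,dx+|Y^\pm|^2 .
\]
Integrating $y_x$ from the shock, we see that
\begin{equation}\label{hardy}
|y(x)|^2\le C(1+|x|)\,\cD[y].
\end{equation}
The next lemma recovers $v$ from $z$.

\begin{lemma}\label{recover}
There is a function $R$ with $|R|_{L^2\cap L^\infty}\le C|Z_1|_{L^2}$ such that
\begin{equation}\label{gradz}
|\nabla z|\le C|Z_0^\pm|e^{-\theta|x|}+R .
\end{equation}
Furthermore,
\begin{equation}\label{vbounds}
\begin{gathered}
|v|_{H^s}\le C\sum_{i<s}|Z_i|_{L^2},\qquad |v|_{W^{1,\infty}}\le C|Z_0|_{L^\infty},\\
|v_x|\le C(|v|+|\nabla z|),\qquad |v(x)|^2\le C(1+|x|)\,\cD[z].
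\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $y$ is bounded and solves $y_x=\nu y+f$ on each side of the shock, where $\nu$ is bounded and
$\nu\ge\theta$ outside $[-C,\xi]$. Integrating leftward from $+\infty$ and from $\xi^-$ gives
\begin{equation}\label{odebound}
|y|\le Ce^{-\theta|\cdot|}*|f|+C|y^-|\,e^{-\theta|x|}\,\mathbf 1_{x<\xi}.
\end{equation}
Recall that $b/k>0$ at both end states. By \eqref{wave}, we may apply \eqref{odebound} to $y=\Pi_h(u)z_x$,
with $\nu=G_h/\Pi_h$ and $f=O(|Z_1|)$. This gives \eqref{gradz} with $R=|z_t|+Ce^{-\theta|\cdot|}*|Z_1|$.

Next, let $\Gamma:=G/k$, regarded as a function of the height, so that $\Gamma'=b/k$ at the end states.
Subtracting the translate of \eqref{ode} from \eqref{sideways}, we get
\begin{equation}\label{v1}
\partial_xv_1=\nu v_1+A(u)\cdot Z_0,\qquad \nu=\int_0^1\Gamma'\big(H(x-\xi)+\tau v_1\big)\,d\tau,
\end{equation}
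with $A$ smooth. Since $k(H_*)\ne0$, \eqref{RH} gives $|v_1^-|\le C(|v_1^+|+|z^\pm|)$. Using \eqref{odebound}
first on the right and then on the left, we find
\[
|v_1|\le Ce^{-\theta|\cdot|}*|Z_0|+C|z^\pm|e^{-\theta|x|}.
\]
With \eqref{hardy} and $|z^\pm|\le C|Z_0|_{L^2}$, this proves the bounds on $v$ itself. The bounds on its
derivatives follow by differentiating \eqref{v1} at most $s-1$ times and using \eqref{small} and \eqref{normal}.
\end{proof}

\subsection{Energy estimates}
We first transfer Proposition \ref{mult} from $L$ to $\tilde L$.

\begin{lemma}\label{energy}
There is a function $\hat e(x,t)$ with $|\hat e|+|\hat e_t|\le C\zeta$ such that, for every $y$ that is smooth
and rapidly decaying on each side of the shock, the energy
\[
\cE[y]:=\int(\se+\hat ey_x^2)\,dx+\kappa(y^-)^2
\]
is comparable to $|Y|_{L^2}^2$ and satisfies
\begin{equation}\label{basic}
\frac d{dt}\cE[y]+\theta\cD[y]\le C|By|^2+C\int|\tilde Ly||Y|\,dx+\frac{C\zeta}{1+t}\,\cE[y].
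\end{equation}
\end{lemma}

\begin{proof}
By \eqref{small}, $Ly=\tilde Ly+\hat ky_{xx}+\hat my_{xt}+O(\zeta\varrho|\nabla y|)$, where $\hat k$, $\hat m$
and their gradients are $O(\zeta\varrho)$. We multiply by $My$ and use the identities
\begin{gather*}
yy_{xx}=(yy_x)_x-y_x^2,\qquad yy_{xt}=(yy_t)_x-y_xy_t,\qquad y_ty_{xx}=(y_ty_x)_x-\tfrac12(y_x^2)_t,\\
y_xy_{xx}=\tfrac12(y_x^2)_x,\qquad y_xy_{xt}=\tfrac12(y_x^2)_t,\qquad y_ty_{xt}=\tfrac12(y_t^2)_x .
\end{gather*}
Then \eqref{identity} becomes
\[
(\se+\hat ey_x^2)_t+\big(\sJ+O(\zeta|Y|^2)\big)_x+\sd=My\,\tilde Ly+O(\zeta\varrho|\nabla y||Y|),
\]
with $\hat e$ as stated. The integral of the last term is at most
$C\zeta(\cD[y]+(1+t)^{-1}|y|_{L^2}^2)$. Now integrate in $x$ and use \eqref{pos} and \eqref{bdry}. The motion
of the shock contributes $O(\zeta|Y^\pm|^2)$, and so does replacing $2\kappa(yy_t)^-$ by
$\frac d{dt}\kappa(y^-)^2$. For small $\zeta$, the terms $C\zeta\cD[y]$ are absorbed on the left.
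\end{proof}

Set $\cE_i:=\cE[z_i]$, $\cD_i:=\cD[z_i]$, $\cE:=\sum_{i<s}\cE_i$, and $\cD:=\sum_{i<s}\cD_i$. For $i\ge1$,
$z_i$ is a component of $\nabla z_{i-1}$. Hence
\begin{equation}\label{ED}
\cE_i\le C(\cD_{i-1}+\cD_i)\quad(i\ge1),\qquad \cE\le C(|z|_{L^2}^2+\cD).
\end{equation}

\begin{proposition}\label{three}
For $0\le t\le T$,
\begin{align}
\dot\cE+\theta\cD&\le C\zeta(1+t)^{-1}\cE,\label{E}\\
\dot\cE_1&\le C(1+t)^{-1}\cD,\label{E1}\\
|v|_{W^{1,\infty}}^2&\le C(\cE\cE_1)^{1/2}+C(1+t)^{-1}\cE .\label{sup}
\end{align}
\end{proposition}

\begin{proof}
({\it Proof of \eqref{E}.}) Sum \eqref{basic} over $y=z_0,\dots,z_{s-1}$. By $\tilde Lz_0=0$, \eqref{commi}, and
\eqref{ED}, the terms involving $B$ and $\tilde L$ total at most $C\zeta\cD$, and are absorbed.

\smallskip
({\it Proof of \eqref{E1}.}) Take $y=z_1$ in \eqref{basic}. By \eqref{comm1}, \eqref{small}, \eqref{ED}, and
$|z_1|\le|\nabla z|$, the right side is at most
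\[
C\zeta\Big(\cD_1+\frac\cD{1+t}\Big)+C\int|\nabla z|^2|z_1|\,dx .
\]
For the last integral we use \eqref{gradz}, \eqref{hardy}, and $|z_1|_{L^\infty}\le C(\cE_1\cD_1)^{1/4}$.
It is at most
\[
C|Z_0^\pm|^2\cD_1^{1/2}+C\cE_1^{5/4}\cD_1^{1/4}
\le C\zeta\Big(\frac{\cD_0}{1+t}\Big)^{1/2}\cD_1^{1/2}+C\zeta\Big(\frac{\cE_1}{1+t}\Big)^{3/4}\cD_1^{1/4},
\]
because $\cE_1^{1/2}\le C\zeta(1+t)^{-3/4}$ by \eqref{zeta}. By Young's inequality and \eqref{ED}, this is again
at most $C\zeta(\cD_1+\cD/(1+t))$. Absorbing $C\zeta\cD_1$ gives \eqref{E1}.

\smallskip
({\it Proof of \eqref{sup}.}) Since $\partial_tZ_0=Z_1$, direct differentiation of $\cE_0$ gives
$|\dot\cE_0|\le C(\cE_0\cE_1)^{1/2}+C\zeta\cD_0$. Inserting this in \eqref{basic} with $y=z$, we obtain
\[
\cD_0\le C(\cE_0\cE_1)^{1/2}+C(1+t)^{-1}\cE_0 .
\]
By \eqref{gradz} and \eqref{hardy},
\[
|\nabla z|_{L^\infty}^2\le C(\cD_0+\cE_1),\qquad
|z|_{L^\infty}^2\le2\int|z||z_x|\,dx\le C\cD_0+C(\cE_0\cE_1)^{1/2}.
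\]
Now \eqref{sup} follows from \eqref{vbounds}.
\end{proof}

\section{Nonlinear stability}\label{s:nonlinear}
By \eqref{zeta}, $\cE\le C\zeta^2(1+t)^{-1/2}$. Integrating \eqref{E} therefore gives
\begin{equation}\label{intD}
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\le C(\eps^2+\zeta^3).
\end{equation}
In view of \eqref{ED}, what is missing for decay is a bound on the time integral of $|z|_{L^2}^2$. We obtain it
from the antiderivative $\phi$. With a small constant $\alpha>0$ to be fixed in the next proof, let
\[
\mu:=|v_0|_{L^1(|x|\ge\alpha T/2)},\qquad K_T:=\mu+(\eps+\zeta^{3/2})(1+T)^{-1/4}.
\]
By \eqref{sys},
\begin{equation}\label{gradphi}
\phi_x=v_1,\qquad \phi_t=z+\ell,\qquad \ell:=\dot\xi\,\big(H(x-\xi)-H(\pm\infty)\big)\quad\text{for }x\gtrless\xi .
\end{equation}

\begin{lemma}\label{low}
If $T\ge1$, then
\[
\int_{T/2}^T\cE\,dt\le CK_T^2T^{1/2},\qquad
|\phi(\cdot,T)|_{L^\infty}^2\le CK_T^2+CK_TT^{1/4}\cE(T)^{1/2}.
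\]
\end{lemma}

\begin{proof}
({\it Removing the tail.}) For $x\in\R$, let
$\phi_\pm(x):=\int_{\pm\infty}^xv_{0,1}\mathbf 1_{|x'|\ge\alpha T/2}\,dx'$. Then $|\phi_\pm'|_{L^1}\le\mu$.
Let $\psi_\pm$ be the convolution of $\phi_\pm$ with a standard mollifier of width $\sqrt T$. The difference
$\phi_\pm-\psi_\pm$ is bounded by $C\mu\sqrt T$ in $L^1$ and by $2\mu$ in $L^\infty$, so
\begin{equation}\label{moll}
|\phi_\pm-\psi_\pm|_{L^2}^2\le C\mu^2T^{1/2}.
\end{equation}
Set $\psi(x,t):=\psi_\pm(x-c_\pm t)$ for $x\gtrless\xi$, where $c_\pm$ is the value of $b/d$ at $\pm\infty$.
This choice of $c_\pm$ gives $|L\psi|\le C(|\psi_{xx}|+|H'||\psi_x|)$. By Young's convolution inequality,
\begin{equation}\label{psi}
|\psi|_{L^\infty}\le\mu,\qquad |\psi_x|_{L^2\cap L^\infty}^2+T|\psi_{xx}|_{L^2}^2\le C\mu^2T^{-1/2}.
\end{equation}
We shall apply \eqref{identity} to $y:=\phi-\psi$. Note that $|Y|_{L^\infty}\le C(\zeta+\eps)$.

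\smallskip
({\it The source term.}) By Lemma \ref{comm}, $|\ell|+|\nabla\ell|\le C|H'||Z_0^\pm|$. Subtract from the second
equation of \eqref{sys} the same equation for the translated profile. Taylor expansion, \eqref{gradphi}, and
the bound on $v_x$ in \eqref{vbounds} give
\[
|L\phi|\le C(|v|+|H'|)(|v|+|\nabla z|)+C|H'||Z_0^\pm| .
\]
Let $S:=|\nabla z|+|\psi_x|+|H'|^{1/2}(|v|+|Z_0^\pm|)$. Then $|v|\le|\nabla y|+CS$, and so
\[
|Ly|\le C\big(|\nabla y|^2+S^2+|H'|^{1/2}S+|\psi_{xx}|\big).
\]
Using the smallness of $|Y|_{L^\infty}$ for the first two terms, Young's inequality for the last two, and
\eqref{pos}, we deduce
\begin{equation}\label{source}
|My\,Ly|\le\tfrac14\sd+C\big(S^2+T\psi_{xx}^2+\se/T\big).
\end{equation}
By \eqref{psi} and the last bound in \eqref{vbounds},
\begin{equation}\label{S}
|S|_{L^2}^2+T|\psi_{xx}|_{L^2}^2+|\nabla y^\pm|^2\le C(\cD+\mu^2T^{-1/2}).
\end{equation}

\smallskip
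({\it Removing the center.}) We introduce the Lipschitz weight
\[
\omega(x,t):=\min\Big\{1,\ \exp\big(\alpha|x-\xi(t)|-\alpha^2(T/2-t)\big)\Big\},
\]
which is identically $1$ for $t\ge T/2$. Where $\omega<1$ and $x\gtrless\xi$, \eqref{flux} gives
\[
\omega_t\se+\omega_x\sJ=\alpha\omega\big(\pm\sJ+(\alpha\mp\dot\xi)\se\big)
\le C\alpha\omega|\nabla y|^2\le\tfrac14\omega\sd,
\]
provided that $\alpha$ is small. We fix such an $\alpha$, depending only on $\overline W$. Similarly,
\eqref{flux} gives $[\sJ-\dot\xi\se]\le C|\nabla y^\pm|^2$, so no boundary condition on $y$ is needed.
By \eqref{identity}, the integral $I:=\int\omega\se\,dx$ satisfies
\[
\dot I+\int\omega\sd\,dx=\int\big(\omega My\,Ly+\omega_t\se+\omega_x\sJ\big)dx+\omega(\xi,t)\,[\sJ-\dot\xi\se].
\]
With \eqref{source} and \eqref{S}, this yields
\[
\dot I+\tfrac12\int\omega\sd\,dx\le CI/T+C(\cD+\mu^2T^{-1/2}).
\]
At $t=0$ and for $x\gtrless0$, the function $\phi-\phi_\pm$ is bounded by $\eps$ and supported in
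$|x|\le\alpha T/2$, where the integral of $\omega$ is at most $2/\alpha$. Together with \eqref{moll} and
$|\nabla y(\cdot,0)|_{L^2}\le C\eps$, this gives $I(0)\le C(\eps^2+\mu^2T^{1/2})$. Gronwall's inequality and
\eqref{intD} now show that
\[
|y(\cdot,T)|_{L^2}^2+\int_{T/2}^T|\nabla y|_{L^2}^2\,dt\le CK_T^2T^{1/2}.
\]
The first claim follows from $|z|\le|\nabla y|+CS$, \eqref{S}, \eqref{ED}, and \eqref{intD}. The second follows from
$|\phi|\le|y|+\mu$, $|y|_{L^\infty}^2\le2|y|_{L^2}|y_x|_{L^2}$, and $|y_x|_{L^2}\le C(\cE^{1/2}+\mu T^{-1/4})$.
\end{proof}

\begin{lemma}\label{close}
We have $\mathcal N(T)+|\eta(T)-\eta_\infty|\le CK_T$.
\end{lemma}

\begin{proof}
({\it $\mathcal N$ bound.}) For $T\le1$, the bound follows from \eqref{intD} and \eqref{vbounds}; for $\phi$ we use
$|\phi(\cdot,0)|\le\eps$ and $|\phi_t+\dot\xi\phi_x|\le C|v|_{L^\infty}$.

Let $T\ge1$. By Lemma \ref{low}, there is $t_1\in[T/2,3T/4]$ with $\cE(t_1)\le CK_T^2T^{-1/2}$.
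Applying Gronwall's inequality to \eqref{E} on $[t_1,T]$, we get
\[
\cE(T)+\int_{3T/4}^T\cD\,dt\le CK_T^2T^{-1/2}.
\]
Since $\cE_1\le C\cD$, there is then $t_2\in[3T/4,T]$ with $\cE_1(t_2)\le CK_T^2T^{-3/2}$. Integrating
\eqref{E1} over $[t_2,T]$ gives $\cE_1(T)\le CK_T^2T^{-3/2}$. These two bounds control every term of
$\mathcal N(T)$, by \eqref{vbounds}, \eqref{sup}, and Lemma \ref{low}.

\smallskip
({\it Phase bound.}) By \eqref{gradphi} and \eqref{RH},
\[
\frac d{dt}[\phi]=[z+\ell+\dot\xi v_1]=[z]+\dot\xi[h]+\dot\xi(H_L-H_R)=\dot\xi(H_L-H_R).
\]
At $t=0$ we have $[\phi]=-\int v_{0,1}\,dx$ and $\xi=0$. Since $\xi=-\eta$, it follows that
$[\phi]=(H_L-H_R)(\eta_\infty-\eta)$. Hence $|\eta-\eta_\infty|\le C|\phi|_{L^\infty}\le C\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
({\it Smooth data.}) We have $\mu\le\eps$ and $|\eta_\infty|\le C\eps$. Applying Lemma \ref{close} at every time
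up to $T$, we find that
\[
\zeta(T)\le C\big(\eps+\zeta(T)^{3/2}\big)
\]
as long as $\zeta(T)$ is small. Since $\zeta$ is continuous and $\zeta(0)\le C\eps$, it follows for small
$\eps_0$ that $\zeta\le C\eps$ on $[0,T_*)$. Thus $T_*=\infty$ by Proposition \ref{local}, and $K_T\le CK(T)$.
Lemma \ref{close} then gives the $H^s$ bound, the $L^2$ and $L^\infty$ bounds, and the last two estimates of
\eqref{mainests}. The $L^p$ bounds follow by interpolation, and $|\dot\eta|\le C|v|_{L^\infty}$ by \eqref{RH}.

\smallskip
({\it General data.}) Since $v_0$ is supported away from $0$, it is the limit in $L^1\cap H^s$ of a sequence in
$C_c^\infty(\R\setminus\{0\})$ with norms at most $\eps$. The corresponding solutions satisfy \eqref{mainests}
with the same constant. In the coordinate $x-\xi(t)$, which fixes the shock, $v$ is uniformly bounded in
$L^\infty_tH^s_x$. By \eqref{sys}, $v_t$ is uniformly bounded in $L^\infty_tH^{s-1}_x$, and by Lemma \ref{comm},
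$\ddot\xi$ is uniformly bounded. By the Arzel\`a--Ascoli theorem, along a subsequence $\xi$ converges in
$C^1_{\rm loc}$, while $v$ and $v_x$ converge locally uniformly up to the shock on each side. At each time,
$v$ also converges weakly in $H^s$. The limit is a global piecewise $C^1$ solution of
\eqref{sys}--\eqref{RH} with the given data and a single Lax shock. It satisfies \eqref{mainests} by lower
semicontinuity of the norms.
\end{proof}

\end{document}
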